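\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}
\allowdisplaybreaks[1]

\def\rfr#1{eq.~(\ref{#1})}
\def\Q{\mathcal{Q}}
\def\dM{d_{\rm M}}
\def\ang#1{\left\langle #1\right\rangle}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Order-unity constraints on the MOND effect for isolated aspherical systems from the Galactic quadrupole in the Solar System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In QUMOND, an isolated aspherical system in the deep Newtonian regime feels an extra quadrupolar potential proportional to a coefficient $\alpha$. If the Newtonian limit is reached only beyond $\kappa A_0$, then $\alpha\propto\kappa^2$. Orbital motions have so far given $\kappa\leq 3.5\times10^3$, or $\alpha\lesssim10^7$. We bound both parameters through the quadrupole $Q_2$ induced in the Solar System by the Galactic field. For an arbitrary interpolating function $\nu$, we show that $Q_2$ is the integral of $-\nu'$ against an elementary, strictly positive kernel. Thus, different parts of a monotonic transition cannot cancel, and no parametric form of $\nu$ is needed. Suppose that $\sqrt{y}\,[\nu(y)-1]$ does not increase. Then the Cassini result $Q_2=(1.6\pm1.8)\times10^{-27}$ s$^{-2}$ gives, at $2\sigma$, $\kappa\leq1.82$ for every unscaled function obeying $\nu\geq y^{-1/2}$. For this datum the bound is optimal to within $6\%$. It also gives $\alpha\leq0.91$ for every function whose tail falls at least exponentially in $\sqrt y$; power-law tails are treated as well. The gains are three orders of magnitude in $\kappa$ and seven in $\alpha$.
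\end{abstract}

\centerline{PACS: 04.80.-y; 04.80.Cc; 95.10.Ce; 95.10.Km}

\section{Introduction}

Modified Newtonian Dynamics (MOND) \cite{Mil83} ascribes the mass discrepancies of galaxies to a change in dynamics below an acceleration $A_0\simeq1.2\times10^{-10}$ m s$^{-2}$; see \cite{FM12,WP26} for reviews. In its quasi-linear formulation, QUMOND \cite{Mil10}, the potential $\phi$ follows from the Newtonian one, $\phi_{\rm N}$, through
\begin{equation}
\nabla^2\phi=\boldsymbol\nabla\cdot\left[\nu(y)\boldsymbol\nabla\phi_{\rm N}\right],\qquad y\doteq\frac{|\boldsymbol\nabla\phi_{\rm N}|}{A_0}.\label{field}
\end{equation}
The interpolating function $\nu$ behaves as $y^{-1/2}$ for $y\to0$ and tends to $1$ for $y\to\infty$. It is otherwise free.

Consider an isolated, slowly varying system of mass $M$ and density $\varrho$, much smaller than $\dM\doteq\sqrt{GM/A_0}$. Milgrom \cite{Mil12} found that, even if $\nu=1$ throughout it, its members feel the additional potential
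\begin{equation}
\phi_Q=-\frac{\alpha G}{\dM^5}x^ix^jQ_{ij},\qquad Q_{ij}\doteq\frac12\int\varrho\left(r^2\delta_{ij}-3x_ix_j\right)d^3r,\label{phiQ}
\end{equation}
where
\begin{equation}
\alpha=\frac34\int_0^\infty y^{3/2}\left[\nu(y)-1\right]dy.\label{alpha}
\end{equation}
As in \cite{Mil12}, we assume that this integral converges. Theories that become Newtonian only beyond $\kappa A_0$ are obtained there from an unscaled function $\nu_1$, which we call the seed:
\begin{equation}
\nu_\kappa(y)=1+\kappa^{-1/2}\left[\nu_1(y/\kappa)-1\right],\qquad\alpha_\kappa=\kappa^2\alpha_1.\label{kappa}
\end{equation}
Iorio \cite{Ior12} worked out the orbital signatures of \rfr{phiQ} and compared them with data on planets, binary stars and pulsars. His best result, from the perihelion of Saturn with $\alpha_1=1$, is
\begin{equation}
\kappa\leq3.5\times10^3,\qquad{\rm i.e.}\qquad\alpha\leq1.2\times10^7.\label{old}
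\end{equation}
We know of no later bound on these parameters. More accurate precessions would help only slowly, since the limit on $\kappa$ scales as the square root of their error.

A different quadrupole arises from the External Field Effect (EFE) of the Galaxy \cite{Mil09,BN11}. Near the Sun, with the $z$ axis along the Galactic field, its potential is
\begin{equation}
\phi_{\rm E}=-\frac{Q_2}{2}\left(z^2-\frac{r^2}{3}\right).\label{phiE}
\end{equation}
The parameter $Q_2$ has been estimated from Cassini tracking \cite{Hees14,Park26}, and its orbital signatures are collected in \cite{Ior26}. It is well established that the data exclude gradual transitions within the usual parametric families of $\nu$, in tension with galactic rotation curves \cite{Hees16,DHF24,Park26}. Distant small bodies have also been used to test such transitions \cite{VNT24}. These studies evaluate the MOND field numerically, one family at a time.

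The works closest to ours are \cite{Mil09} and \cite{DHF24}. The first expresses $Q_2$ as a double integral, which is our starting point. The second computes numerically how each interval of $y$ contributes to it for a given function, and finds that the region around the Galactic value dominates. Analytical results were available for special cases only, such as weak external fields or a step-like transition (see the account in \cite{Ior26}). Since the integrand changes sign, they do not tell whether a suitably shaped function could have a large $\kappa$ and a small $Q_2$.

Here we perform the double integral for an arbitrary $\nu$, and prove that no such cancellation occurs for monotonic functions. This turns the measurement of $Q_2$ into bounds on $\kappa$ and $\alpha$ that hold over infinite-dimensional classes of functions. The datum is not ours; the kernel, its positivity and the bounds are, to our knowledge, new.

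The paper is organized as follows. Section \ref{calc} derives the kernel and the inequalities linking $Q_2$ to $\kappa$ and $\alpha$. Section \ref{obs} applies them to the Cassini data and discusses their scope. Section \ref{sum} contains the conclusions.

\section{Calculation of the two quadrupolar effects}\label{calc}

In this Section, lengths are in units of $\dM$ and accelerations in units of $A_0$. We denote by $\eta$ the \emph{Newtonian} external field, and set
\begin{equation}
\Q\doteq\frac{Q_2\dM}{A_0}.
\end{equation}

\subsection{The EFE quadrupole for an arbitrary interpolating function}

For a point mass in a uniform field, $\boldsymbol\nabla\phi_{\rm N}=\eta\,\hat{\boldsymbol z}+\hat{\boldsymbol r}/r^2$. With $v\doteq1/r$ and $\xi\doteq z/r$, one has $y^2=\eta^2+v^4+2\eta v^2\xi$. By \rfr{field}, $\phi-\phi_{\rm N}$ solves the Poisson equation with source $\boldsymbol\nabla\cdot\boldsymbol F$, where $\boldsymbol F=(\nu-1)\boldsymbol\nabla\phi_{\rm N}$. After an integration by parts, its interior quadrupole is
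\begin{equation}
\phi_{\rm E}=\frac{r^2P_2(\xi)}{4\pi}\int\boldsymbol F\cdot\boldsymbol\nabla'\left[\frac{P_2(\xi')}{r'^3}\right]d^3r',
\end{equation}
where $P_\ell$ are the Legendre polynomials. Using $\partial_z(P_2/r^3)=-3P_3/r^4$ and $\partial_r(P_2/r^3)=-3P_2/r^4$, and comparing with \rfr{phiE}, one recovers eq.~(24) of \cite{Mil09}:
\begin{equation}
\Q=\frac92\int_0^\infty dv\int_{-1}^1d\xi\,\left[\nu(y)-1\right]\left[\eta P_3(\xi)+v^2P_2(\xi)\right].\label{double}
\end{equation}
The integral converges absolutely: the singularity $y^{-1/2}$ at the zero-gravity point is integrable, and the region of large $v$ is controlled by \rfr{alpha}.

We write $\nu(y)-1=\int_y^\infty[-\nu'(Y)]\,dY$, in the Stieltjes sense if $\nu$ has jumps, and exchange the integrations. Rescaling $v$ by $\sqrt\eta$ gives
\begin{equation}
\Q=\eta^{3/2}\int_0^\infty w\!\left(\frac{Y}{\eta}\right)\left[-\nu'(Y)\right]dY.\label{kernel}
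\end{equation}
Here $w(t)$ is the value of \rfr{double} for $\eta=1$, with $\nu-1$ replaced by $1$ for $y<t$ and by $0$ otherwise.

The condition $y<t$ reads $\xi<\xi_0\doteq(t^2-1-v^4)/(2v^2)$. Define
\begin{equation}
a_+\doteq\sqrt{t+1},\qquad a_-\doteq\sqrt{|t-1|}.
\end{equation}
For $v$ outside $(a_-,a_+)$, the allowed range of $\xi$ is either empty or all of $[-1,1]$, so the angular integral vanishes. For $v$ inside, we use
\begin{equation}
\int_{-1}^{\xi_0}P_2\,d\xi=-\frac{\xi_0\left(1-\xi_0^2\right)}{2},\qquad\int_{-1}^{\xi_0}P_3\,d\xi=\frac{\left(1-\xi_0^2\right)\left(1-5\xi_0^2\right)}{8}.
\end{equation}
With $\sigma\doteq a_+^4+a_-^4=2(t^2+1)$ and $p\doteq a_+^4a_-^4=(t^2-1)^2$, this yields
\begin{align}
w&=\frac{9}{16}\int_{a_-}^{a_+}\left(1-\xi_0^2\right)\left(1-5\xi_0^2-4v^2\xi_0\right)dv\nonumber\\
&=\frac{9}{256}\int_{a_-}^{a_+}\frac{\left(\sigma v^4-p-v^8\right)\left(\sigma v^4-5p+3v^8\right)}{v^8}\,dv\nonumber\\
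&=\frac{9}{256}\left[-\frac{v^9}{3}+\frac{2\sigma v^5}{5}+\left(\sigma^2+2p\right)v+\frac{2p\sigma}{v^3}-\frac{5p^2}{7v^7}\right]_{a_-}^{a_+}\nonumber\\
&=\frac{3}{560}\left(7a_+^9-15a_+^8a_-+42a_+^5a_-^4-42a_+^4a_-^5+15a_+a_-^8-7a_-^9\right).\label{poly}
\end{align}
The last polynomial factorizes:
\begin{equation}
w=\frac{3}{560}\left(a_+-a_-\right)^5\left(7a_+^4+20a_+^3a_-+30a_+^2a_-^2+20a_+a_-^3+7a_-^4\right).
\end{equation}
Let $\Delta\doteq a_+-a_-$, $\Sigma\doteq a_++a_-$ and $\lambda\doteq\min(t,1)$, so that $\Sigma\Delta=2\lambda$. The quartic factor equals $(21\Sigma^4+6\Sigma^2\Delta^2+\Delta^4)/4$. Hence
\begin{equation}
\boxed{\,w(t)=\frac{9}{20}\,\Delta\left(\lambda^4+\frac{\lambda^2\Delta^4}{14}+\frac{\Delta^8}{336}\right),\qquad\Delta=\sqrt{t+1}-\sqrt{|t-1|}.\,}\label{w}
\end{equation}

Three properties can be read from \rfr{w}. First, $w>0$ for all $t>0$. Second, like $\Delta$, $w$ increases for $t<1$ and decreases for $t>1$; its maximum is $w(1)=3\sqrt2/5$, and $w\simeq(9/20)\,t^{-1/2}$ for $t\gg1$. Third, for $t\leq1$ one has $\Sigma\leq2$, so $\Delta\geq t$ and
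\begin{equation}
w(t)\geq\frac{9}{20}\,t^5\qquad(t\leq1).\label{wlow}
\end{equation}

It follows from \rfr{kernel} that $Q_2>0$ for every non-increasing $\nu$ and every external field. Moreover, keeping only the range $y_1<Y<y_2$ in \rfr{kernel} gives
\begin{equation}
\nu(y_1)-\nu(y_2)\leq\frac{\Q}{\eta^{3/2}\min\left[w(y_1/\eta),\,w(y_2/\eta)\right]}.\label{drop}
\end{equation}

\subsection{The two quadrupoles as averages over a cutoff}

Let us introduce
\begin{equation}
s(y)\doteq\sqrt y\left[\nu(y)-1\right].
\end{equation}
In a spherical system, $s$ is the anomalous acceleration divided by the deep-MOND one. It goes from $s(0)=1$ to $s(\infty)=0$, and \rfr{kappa} is simply $s_\kappa(y)=s_1(y/\kappa)$. From now on we assume that the anomaly is switched off monotonically:
\begin{itemize}
\item[(A)] $s(y)$ is non-increasing.
\end{itemize}
Then $-ds$ is a probability measure. We denote averages over it by
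\[
\ang{f}\doteq\int f(Y)\,[-ds(Y)].
\]
If $f$ is continuous, piecewise smooth and non-decreasing, with $f(0)=0$, then $\ang f=\int_0^\infty f's\,dy$.

The function $\nu-1$ is the average of the functions equal to $y^{-1/2}$ for $y<Y$ and to $0$ beyond. Both \rfr{alpha} and \rfr{kernel} are linear in $\nu-1$, so
\begin{equation}
\alpha=\frac38\ang{Y^2},\qquad\Q=\eta\ang{h\!\left(\frac Y\eta\right)},\label{averages}
\end{equation}
where
\begin{equation}
h(t)\doteq\frac{w(t)}{\sqrt t}+\frac12\int_0^t\frac{w(x)}{x^{3/2}}\,dx.\label{hdef}
\end{equation}
Since $h'=w'/\sqrt t$, $h$ increases up to $t=1$ and then decreases to a finite limit $h_\infty$.

To find $h_\infty$, we rewrite \rfr{poly} as $w=(3/35)\left[a_+R(t)-a_-R(-t)\right]$, with $R(t)\doteq4t^4-2t^3+3t^2-2t+4$. Differentiation gives
\begin{equation}
h'=\frac{9\sqrt t}{70}\left[\frac{S(t)}{a_+}+\sgn(t-1)\frac{S(-t)}{a_-}\right],\qquad S(t)\doteq12t^3+6t^2+t+2.
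\end{equation}
The cubic $T(t)\doteq3t^3-\frac32t^2+\frac{19}{8}t-\frac{25}{16}$ satisfies
\begin{equation}
\left(t^2+t\right)T'(t)+\left(t+\tfrac12\right)T(t)+\tfrac{25}{32}=tS(t).
\end{equation}
Using this identity at $t$ and at $-t$, together with $h(0)=0$, one obtains
\begin{equation}
h=\frac{9}{70}\left\{T(t)\sqrt{t^2+t}+T(-t)\sqrt{|t^2-t|}+\frac{25}{32}\left[\arccosh(2t+1)+\chi(t)\right]\right\},
\end{equation}
where $\chi=\arccos(1-2t)$ for $t\leq1$ and $\chi=\pi-\arccosh(2t-1)$ for $t\geq1$.

For $t>1$, the two algebraic terms equal $g(t)-g(-t)$, with $g(t)\doteq t\,T(t)\sqrt{1+1/t}$. Their Laurent series at infinity therefore has only odd powers. It is bounded, because $h$ is, so it tends to zero. The difference of the two inverse hyperbolic cosines also tends to zero, which leaves
\begin{equation}
h_\infty=\frac{45\pi}{448}=0.31556\ldots\label{hinf}
\end{equation}
By \rfr{averages}, $\Q\to h_\infty\eta$ as $\kappa\to\infty$, whatever the seed. Delaying the transition therefore does not weaken the EFE quadrupole. It drives it to a universal value.

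For $t\leq1$, \rfr{wlow} and \rfr{hdef} give $h\geq t^{9/2}/2$. For $t\geq1$, $h\geq h_\infty$. Thus $h\geq\min(t^{9/2}/2,\,h_\infty)$ everywhere. Let $\varepsilon$ be any number with $\Q/(h_\infty\eta)\leq\varepsilon<1$, and define
\begin{equation}
Y_0\doteq\left(2h_\infty\right)^{2/9}\eta=0.90278\,\eta.
\end{equation}
Then \rfr{averages} implies
\begin{equation}
\boxed{\,\ang{\min\left(\frac{Y}{Y_0},1\right)^{9/2}}\leq\varepsilon.\,}\label{master}
\end{equation}
The set $Y>y$ has weight $s(y)$, so in particular
\begin{equation}
s(y)\leq\varepsilon\qquad{\rm for\ all}\quad y\geq Y_0.\label{envelope}
\end{equation}

\subsection{The bound on $\kappa$}

The value of $\kappa$ has a meaning only once the scale of the seed is fixed, since a seed may itself be rescaled by \rfr{kappa}. We fix it by requiring that the seed never give less gravity than the deep-MOND law:
\begin{itemize}
\item[(B)] $\nu_1(y)\geq y^{-1/2}$, which corresponds to $\mu(x)\leq x$ for the usual function $\mu$.
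\end{itemize}
Together with $s\geq0$, this gives $s_\kappa(y)\geq\max(1-\sqrt{y/\kappa},\,0)$. Then \rfr{master} yields
\begin{equation}
\varepsilon\geq\frac92\int_0^1x^{7/2}s_\kappa(xY_0)\,dx\geq
\begin{cases}
\dfrac{1}{10}\left(\dfrac{\kappa}{Y_0}\right)^{9/2},&\kappa\leq Y_0,\\[3mm]
1-\dfrac{9}{10}\left(\dfrac{Y_0}{\kappa}\right)^{1/2},&\kappa\geq Y_0.
\end{cases}
\end{equation}
The right-hand side is continuous and increasing in $\kappa$. Inverting it, every seed obeying (A) and (B) satisfies
\begin{equation}
\kappa\leq
\begin{cases}
Y_0\left(10\varepsilon\right)^{2/9},&\varepsilon\leq0.1,\\[1mm]
0.81\,Y_0\left(1-\varepsilon\right)^{-2},&0.1\leq\varepsilon<1.
\end{cases}\label{kbound}
\end{equation}

The first line is nearly attained by the sharp seed $\nu_1=\max(1,y^{-1/2})$. For this seed, \rfr{kernel} becomes $\Q=(\eta/2)\int_0^{\kappa/\eta}w\,t^{-3/2}dt$. By \rfr{w}, the ratio $20w/(9t^5)$ increases on $(0,1)$, because $\Delta/t=2/\Sigma$ does. It is below $1.23$ at $t=0.83$. Hence, for the sharp seed,
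\begin{equation}
\Q\leq1.23\,\frac{\eta}{20}\left(\frac\kappa\eta\right)^{9/2}\qquad(\kappa\leq0.83\,\eta).\label{sharp}
\end{equation}

\subsection{The bound on $\alpha$}\label{secalpha}

We now drop both (B) and the form of \rfr{kappa}. Splitting \rfr{alpha} at $Y_0$, and applying H\"older's inequality with \rfr{master} to the first part, gives
\begin{equation}
\alpha=\frac38\ang{\min(Y,Y_0)^2}+\frac34\int_{Y_0}^\infty ys\,dy\leq\frac38Y_0^2\,\varepsilon^{4/9}+\frac34\int_{Y_0}^\infty ys\,dy.\label{split}
\end{equation}

Some condition on the tail is unavoidable. Indeed, let $-ds$ have a small weight $b$ at a very large $Y_2$, and the rest at small $Y$. The first part adds at most $b\eta h(1)$ to $\Q$, while $\alpha\geq3bY_2^2/8$ is as large as one likes. We exclude such a second, late transition by requiring a decay at least exponential in $\sqrt y$, that is, in the inverse distance from the mass:
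\begin{itemize}
\item[(C)] $-\ln s(y)/\sqrt y$ is non-decreasing (with the value $+\infty$ where $s=0$).
\end{itemize}
This is the ``increasing failure rate average'' property of reliability theory \cite{BP75}. It is invariant under \rfr{kappa}, and it holds whenever $-\ln s$ is convex in $\sqrt y$.

Let $L\doteq\ln(1/\varepsilon)$. From (C) and \rfr{envelope}, $s(y)\leq\exp(-L\sqrt{y/Y_0})$ for $y\geq Y_0$. Inserting this in \rfr{split}, every function obeying (A) and (C) satisfies
\begin{equation}
\alpha\leq Y_0^2\left[\frac38\,\varepsilon^{4/9}+\frac32\,\varepsilon\left(\frac1L+\frac3{L^2}+\frac6{L^3}+\frac6{L^4}\right)\right].\label{abound}
\end{equation}

Power-law tails are treated in the same way. Suppose that, instead of (C), $y^ks(y)$ is non-increasing for $y\geq Y_0$, with $k>2$. Then $s\leq\varepsilon(Y_0/y)^k$ there, and
\begin{equation}
\alpha\leq Y_0^2\left[\frac38\,\varepsilon^{4/9}+\frac{3\varepsilon}{4(k-2)}\right].\label{pbound}
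\end{equation}
The restriction $k>2$ is just the condition for \rfr{alpha} to converge when $s\propto y^{-k}$.

\subsection{The usual interpolating functions}

The sharp seed has $s=\max(1-\sqrt y,0)$ and obeys (A), (B) and (C).

Next, consider the family $\nu=(1-e^{-y^{\delta/2}})^{-1/\delta}$ \cite{FM12}, with $\delta\geq1$. Put $u\doteq\sqrt y$, $\zeta\doteq u^\delta$, $\rho\doteq1/\nu$ and $f\doteq\zeta/(1-e^{-\zeta})$. The function $f(\zeta)$ is increasing and convex, with $f(0)=1$. Since $\rho=uf^{-1/\delta}\leq u$, (B) holds. Differentiating $s=u(1-\rho)/\rho$ gives
\begin{equation}
-\frac{d\ln s}{du}=u^{\delta-1}\,\frac{f-1}{\zeta}+f^{1-1/\delta}\,\frac{1-\rho^{\delta-1}}{1-\rho}.
\end{equation}
Both terms are non-negative, which proves (A). The first term increases with $u$, by the convexity of $f$. The second vanishes for $\delta=1$ and is non-decreasing for $\delta\geq2$, which proves (C) in these cases.

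The three examples of \cite{Mil12} are thus covered by all our conditions. They are the sharp seed ($\alpha_1=3/40$), $\delta=2$ ($\alpha_1\simeq0.6$) and $\delta=1$ ($\alpha_1\simeq37$). The last is the standard fit to the radial acceleration relation of galaxies \cite{MLS16}.

Finally, consider $\mu=x(1+x^n)^{-1/n}$, with $y=x\mu$ and $\nu=1/\mu$. Its $\alpha$ is finite for $n>5/2$. Here $\mu\leq x$, which is (B). Moreover $s=(1-\mu)\sqrt{x/\mu}$, so
\begin{equation}
\frac{d\ln s}{d\ln x}=\frac{\mu^n}{2}-\mu\,\frac{1-\mu^n}{1-\mu}<0,
\end{equation}
which is (A). Hence \rfr{kbound} applies to these seeds too.

\section{Confrontation with the observations}\label{obs}

\subsection{The Cassini quadrupole}

Park et al.\ \cite{Park26} included \rfr{phiE} in their dynamical model, solved for $Q_2$, and obtained
\begin{equation}
Q_2=(1.6\pm1.8)\times10^{-27}\ {\rm s}^{-2}.\label{datum}
\end{equation}
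For the Sun and $A_0=1.2\times10^{-10}$ m s$^{-2}$, one has $\dM=7030$ au and $A_0/\dM=1.141\times10^{-25}$ s$^{-2}$. The $2\sigma$ upper limit of \rfr{datum} is then $\Q\leq0.0456$, so we may take
\begin{equation}
\varepsilon=\frac{0.145}{\eta}.\label{eps}
\end{equation}

The acceleration of the Sun measured by Gaia is $(2.32\pm0.16)\times10^{-10}$ m s$^{-2}$ \cite{Gaia21}, which lies between $1.66A_0$ and $2.2A_0$ at $2\sigma$. It is customarily equated to $A_0\eta\nu(\eta)=A_0[\eta+\sqrt\eta\,s(\eta)]$ \cite{Mil09,DHF24}. Since $0\leq s\leq1$, this gives $0.78\leq\eta\leq2.2$ for every function obeying (A). The relation is only approximate in a disc, so we allow the wider interval
\begin{equation}
0.5\leq\eta\leq2.2.\label{range}
\end{equation}
Table \ref{tab} shows the resulting limits.

\begin{table}[ht!]
\caption{Upper limits on $\kappa$, from \rfr{kbound}, and on $\alpha$, from \rfr{abound}, for several values of the Newtonian Galactic field $\eta$. They correspond to the $2\sigma$ limit of \rfr{datum} and are rounded upwards.}\label{tab}
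\centering
\bigskip
\begin{tabular}{lllll}
\hline\noalign{\smallskip}
$\eta$ & $\varepsilon$ & $Y_0$ & $\kappa$, under (A), (B) & $\alpha$, under (A), (C)\\
\noalign{\smallskip}\hline\noalign{\smallskip}
0.5 & 0.2900 & 0.451 & 0.73 & 0.80\\
1.0 & 0.1450 & 0.903 & 1.01 & 0.59\\
1.5 & 0.0967 & 1.354 & 1.35 & 0.69\\
1.9 & 0.0763 & 1.715 & 1.62 & 0.80\\
2.2 & 0.0659 & 1.986 & 1.82 & 0.91\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

With \rfr{eps}, the two branches of \rfr{kbound} are proportional to $\eta^{7/9}$ and to $\eta^3/(\eta-0.145)^2$. Both increase over the range of \rfr{range}. Therefore
\begin{equation}
\boxed{\,\kappa\leq1.82\,}\label{newk}
\end{equation}
for every seed obeying (A) and (B). This is about $1900$ times tighter than \rfr{old}.

As for $\alpha$, \rfr{eps} makes $Y_0$ proportional to $e^L$. The right-hand side of \rfr{abound} is then a positive combination of $e^{14L/9}$ and $e^LL^{-j}$, with $j=1,\dots,4$. It is convex in $L$, so its maximum lies at an end of the range. Therefore
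\begin{equation}
\boxed{\,\alpha\leq0.91\,}\label{newa}
\end{equation}
for every function obeying (A) and (C). This is about $10^7$ times tighter than \rfr{old}. In the convention $\alpha_1=1$ of \cite{Ior12}, it reads $\kappa\leq0.96$. For power-law tails, both terms of \rfr{pbound} increase with $\eta$, and
\begin{equation}
\alpha\leq0.45+\frac{0.20}{k-2}.\label{newp}
\end{equation}

There is little room for improvement with the same input. By \rfr{sharp}, the sharp seed with $\kappa=1.72$ has $\Q<0.045$ at $\eta=2.2$, so it is allowed. Its $\alpha$ is $0.22$. Thus \rfr{newk} is optimal to within $6\%$, and \rfr{newa} to within a factor of about $4$.

The limit on $\kappa$ is also insensitive to the error budget. The $5\sigma$ limit of \rfr{datum} gives $\varepsilon=0.295/\eta$, and \rfr{kbound} still yields $\kappa\leq2.2$ over the whole of \rfr{range}. The reason is that large $\kappa$ is far from the data: by \rfr{hinf}, it predicts
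\begin{equation}
Q_2\simeq3.6\times10^{-26}\,\eta\ {\rm s}^{-2},\label{plateau}
\end{equation}
about twenty standard deviations too large for $\eta\simeq1$.

\subsection{The shape of the interpolating function}

The same inequalities extend the conclusions of \cite{Hees16,DHF24,Park26} beyond the families studied there. Under (A) alone, \rfr{envelope} limits the MOND boost at the Galactic field strength to
\begin{equation}
\nu(\eta)-1\leq0.145\,\eta^{-3/2},
\end{equation}
which is $6\%$ for $\eta=1.8$. Particular families give smaller boosts. In the whole class, however, the coefficient $\Q/h_\infty$ cannot be reduced, as shown by the two-step example of Section \ref{secalpha} with $Y_2\to\infty$.

If only $\nu$ itself is assumed to be non-increasing, \rfr{drop} and $w(4)=0.2278\ldots$ give
\begin{equation}
\nu(\eta)-\nu(4\eta)\leq0.201\,\eta^{-3/2}.
\end{equation}
At $\eta=1.4$, for instance, the right-hand side is below $0.13$, whereas the $\delta=1$ fit to galaxies drops by $0.34$ between the same two points. No monotonic function can follow that fit at both points and satisfy \rfr{datum}, however it is shaped elsewhere.

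\subsection{Planets and binaries}

All the signals computed in \cite{Ior12} are linear in $\alpha$. Rescaled to \rfr{newa}, the precession of Saturn found there falls from $0.38$ to about $3\times10^{-8}$ milliarcseconds per century in magnitude. For an isolated binary of masses $m_1,m_2$ and separation $r\ll\dM$, the fractional correction to the force is \cite{Mil12}
\begin{equation}
2\alpha\,\frac{m_1m_2}{(m_1+m_2)^2}\left(\frac r\dM\right)^5\leq0.46\left(\frac r\dM\right)^5.
\end{equation}
The number $\alpha$ is a constant of the theory, so this holds for any isolated binary in the quasi-static regime. For systems near the Sun it is only indicative, because with $\kappa\lesssim\eta$ the Galactic field also alters the coefficient in \rfr{phiQ}.

Our limits rest on reading \rfr{datum} as a measurement of the EFE alone, as is done in \cite{Hees16,DHF24,Park26}. This presumes that $\nu=1$ to sufficient accuracy at the planets, which \rfr{old} presumes too. It also presumes that $\phi_Q$ does not mask $\phi_{\rm E}$ in the fit.

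The size of the latter effect can be estimated. The eigenvalues of $Q_{ij}$ are bounded by $\sum mr^2\simeq0.115\,M_\odot$ au$^2$, where the sum is over the giant planets. The tidal field of \rfr{phiQ} is therefore no stronger than that of \rfr{phiE} with
\begin{equation}
|Q_2|=\frac{3\alpha G\sum mr^2}{\dM^5}\simeq8\times10^{-34}\,\alpha\ {\rm s}^{-2}.
\end{equation}
This is below the error in \rfr{datum} for $\alpha\lesssim10^6$. It reaches the level of \rfr{plateau} only when $\alpha$ is a few times $10^7$, which is beyond \rfr{old}. We do not claim to exclude an accidental cancellation at such values; that would require a fit including both potentials.

\section{Summary and conclusions}\label{sum}

We reduced the QUMOND quadrupole induced by an external field to a single integral of $-\nu'$ against the elementary positive kernel of \rfr{w}. When $\sqrt y\,(\nu-1)$ does not increase, this quadrupole and the coefficient $\alpha$ of the isolated-system effect are averages over one and the same probability measure. A measurement of the former then restricts the latter, without any parametric choice of $\nu$.

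With the Cassini determination of $Q_2$, we found $\kappa\leq1.82$ for all seeds obeying (A) and (B), and $\alpha\leq0.91$ for all functions obeying (A) and (C). Power-law tails obey \rfr{newp}. The previous limits were $\kappa\leq3.5\times10^3$ and $\alpha\leq1.2\times10^7$. Within these classes, which contain all the examples for which the effect was proposed, the $\kappa^2$ enhancement is at most a factor of $3.4$.

The results concern QUMOND only. The derivation uses the linearity of \rfr{field} in $\nu$, and does not carry over to the nonlinear Poisson theory \cite{BM84} or to TeVeS. Within QUMOND, a large $\alpha$ remains possible for functions that complete most of their transition below the Galactic field strength and keep a faint tail to much higher accelerations. For those, direct orbital tests such as the ones in \cite{Ior12} are still needed.

\begin{thebibliography}{99}

\bibitem{Mil83} M. Milgrom, Astrophys. J. \textbf{270}, 365 (1983).

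\bibitem{FM12} B. Famaey and S. S. McGaugh, Living Rev. Relativ. \textbf{15}, 10 (2012).

\bibitem{WP26} F. Lelli et al., \emph{The MOND research program: A white paper on status and prospects}, arXiv:2612.15663 (2026).

\bibitem{Mil10} M. Milgrom, Mon. Not. R. Astron. Soc. \textbf{403}, 886 (2010).

\bibitem{Mil12} M. Milgrom, Mon. Not. R. Astron. Soc. \textbf{426}, 673 (2012), arXiv:1205.1317.

\bibitem{Ior12} L. Iorio, \emph{Constraints on a MOND effect for isolated aspherical systems in deep Newtonian regime from orbital motions}, arXiv:1211.3688 (2012).

\bibitem{Mil09} M. Milgrom, Mon. Not. R. Astron. Soc. \textbf{399}, 474 (2009), arXiv:0906.4817.

\bibitem{BN11} L. Blanchet and J. Novak, Mon. Not. R. Astron. Soc. \textbf{412}, 2530 (2011), arXiv:1010.1349.

\bibitem{Hees14} A. Hees, W. M. Folkner, R. A. Jacobson and R. S. Park, Phys. Rev. D \textbf{89}, 102002 (2014), arXiv:1402.6950.

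\bibitem{Park26} R. S. Park, A. Hees, B. Famaey, H. Desmond and A. Durakovic, \emph{Improved constraints on modified Newtonian gravity from Cassini radio tracking data}, arXiv:2602.17884 (2026).

\bibitem{Ior26} L. Iorio, \emph{Orbital and Spectroscopic Signatures of the MOND External Field Effect in Planetary and Binary Systems}, arXiv:2612.33473 (2026).

\bibitem{Hees16} A. Hees, B. Famaey, G. W. Angus and G. Gentile, Mon. Not. R. Astron. Soc. \textbf{455}, 449 (2016), arXiv:1510.01369.

\bibitem{DHF24} H. Desmond, A. Hees and B. Famaey, Mon. Not. R. Astron. Soc. \textbf{530}, 1781 (2024), arXiv:2401.04796.

\bibitem{VNT24} D. Vokrouhlick\'y, D. Nesvorn\'y and S. Tremaine, Astrophys. J. \textbf{968}, 47 (2024), arXiv:2403.09555.

\bibitem{BP75} R. E. Barlow and F. Proschan, \emph{Statistical Theory of Reliability and Life Testing} (Holt, Rinehart and Winston, New York, 1975).

\bibitem{MLS16} S. S. McGaugh, F. Lelli and J. M. Schombert, Phys. Rev. Lett. \textbf{117}, 201101 (2016).

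\bibitem{Gaia21} Gaia Collaboration, S. A. Klioner et al., Astron. Astrophys. \textbf{649}, A9 (2021).

\bibitem{BM84} J. Bekenstein and M. Milgrom, Astrophys. J. \textbf{286}, 7 (1984).

\end{thebibliography}

\end{document}
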